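\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{pr}{Proposition}[section]
\newcommand{\Hy}{\mathbb{H}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\pro}{\mathbb{P}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\ob}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Ran}{\mathrm{Ran}\,}
\newcommand{\tr}{\mathrm{Tr}\,}

\begin{document}
\begin{center}
{\LARGE\bf Magnetic Lifshitz Tails\\[2mm] on the Hyperbolic Plane}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{0.5cm}

{\small {\bf Abstract}: We determine, up to constant factors, the logarithm
of the integrated density of states $\N$ near the spectral edges of the
hyperbolic Landau Hamiltonian with a repulsive random potential of Poisson
or alloy type. For short-range impurities, at distance $E$ above the bottom
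of the spectrum, $|\ln\N|$ has the order $e^{\pi/\sqrt E}$ if the magnetic
field $b$ is less than $1/2$, the order $e^{\pi/(2\sqrt E)}$ if $b=1/2$, and
the order $E^{-1/(2b-1)}$ if $b>1/2$. For potentials which leave the gaps
open, the Lifshitz exponent at the $q$th Landau level is $1/(2b-2q-1)$. We
also locate the transition to the classical regime of slowly decaying
impurities.}

\vspace{0.5cm}

{\bf AMS Mathematics Subject Classification}: 82B44, 47B80, 58J50, 81Q10

\vspace{0.3cm}

{\bf Key words}: Lifshitz tails, hyperbolic plane, Landau levels,
Faber--Krahn inequality

\section{Introduction}

Let $\Hy=\{x=x_1+ix_2;\ x_2>0\}$ be the hyperbolic plane with the metric
$x_2^{-2}|dx|^2$. Distances $d(x,y)$, discs $B(x,r)$, areas $|S|$, lengths
$|\partial S|$, gradients and $L^2$-norms refer to this metric. For $b>0$ set
$A:=b\,dx_1/x_2$, $\nabla_A:=d-iA$, and
$$
H_0=H_0(b):=\nabla_A^*\nabla_A
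=-x_2^2(\partial_1^2+\partial_2^2)+2ibx_2\partial_1+b^2 .
$$
Since $dA$ is $b$ times the area form, $H_0$ describes a particle in the
constant magnetic field $b$. Its spectrum consists of the half-line
$[b^2+\frac14,\infty)$ and of the Landau levels
$$
\Lambda_q:=(2q+1)b-q(q+1),\qquad q\in\mathbb Z,\quad 0\le q<b-\tfrac12,
$$
which are eigenvalues of infinite multiplicity (see \cite{co}). Thus
$E_0:=\inf\sigma(H_0)$ equals $b^2+\frac14$ if $b\le\frac12$, and $b$ if
$b\geq\frac12$.

Fix a point $o\in\Hy$ and a torsion-free cocompact discrete group $\Gamma$ of
orientation-preserving isometries. Let $F$ be the closed Dirichlet polygon of
$\Gamma$ centred at $o$, and put $\rho(x):=d(o,x)$. We consider random
potentials
$$
V(x):=\sum_{\gamma\in\Gamma}u_\gamma(\gamma^{-1}x),\qquad x\in\Hy,
$$
subject to two standing hypotheses:
\begin{itemize}
\item ${\bf H}_1$: The measurable random functions $u_\gamma$ satisfy
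$0\le u_\gamma\le\omega_\gamma e^{-\varkappa\rho}$ with a fixed
$\varkappa>1$. The pairs $(u_\gamma,\omega_\gamma)$ are i.i.d., and
$\E\, e^{c\omega_\gamma}<\infty$ for some $c>0$.
\item ${\bf H}_2$: There exist $a,v>0$ such that, with positive probability,
$u_\gamma\geq v$ on $B(o,a)$.
\end{itemize}
Alloy-type potentials correspond to $u_\gamma=\omega_\gamma u$ with a fixed
function $u$. Poisson potentials $\sum_y U(d(x,y))$, where $y$ runs over a
homogeneous Poisson process, $0\le U(s)\le Ce^{-\varkappa s}$, and $U\geq v$
near $0$, are also included: $u_\gamma$ collects the points in $\gamma F$,
and $\omega_\gamma$ is a multiple of their number.

Since $\varkappa>1$, almost surely $V$ is locally bounded. We define
$H:=H_0+V$ by closing its quadratic form on $C_0^\infty(\Hy)$. The integrated
density of states (IDS) of $H$ is
$$
\N(E):=|F|^{-1}\,\E\,\tr\big(\one_F\one_{(-\infty,E)}(H)\one_F\big).
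$$
We study the decay of the IDS at the lower spectral edges, that is, its
Lifshitz tails. On the Euclidean plane with a constant field these tails were
found in \cite{bhkl}, \cite{e1}, \cite{hlw}, \cite{e2} for Poisson
potentials, and in \cite{kr}, \cite{k} for alloy-type potentials. On
hyperbolic space without a field they were found by Sznitman \cite{s1},
\cite{s2}. To our knowledge, the problem has remained open when both
curvature and a magnetic field are present. The Euclidean proofs rely on
large boxes with negligible boundary, and $\Hy$ contains no such sets. In
this article we solve the problem for every $b>0$.

\section{Main results}

The lower bounds of the IDS require that the potential can be small:
\begin{itemize}
\item ${\bf H}_3$: There exist $c,\kappa>0$ such that
$\pro(\omega_\gamma\le t)\geq ct^\kappa$ for $t\in(0,1]$.
\end{itemize}
This holds for Poisson potentials, and for Bernoulli or uniformly distributed
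couplings. For $E>0$ set
$$
\Phi_b(E):=\begin{cases}
e^{\pi/\sqrt E}&\text{if }\ 0<b<\frac12,\\
e^{\pi/(2\sqrt E)}&\text{if }\ b=\frac12,\\
E^{-1/(2b-1)}&\text{if }\ b>\frac12 .
\end{cases}
$$
We write $f\asymp g$ if $f/g$ stays between two positive constants as
$E\downarrow0$. For long-range potentials we will use the condition
\begin{equation}\label{long}
\pro\big(u_\gamma\geq v e^{-\varkappa\rho}\ \text{on}\ \Hy\big)>0 .
\end{equation}
We begin with the bottom of the spectrum.

\begin{theorem}\label{t1}
Let $b>0$, and let ${\bf H}_1$ -- ${\bf H}_3$ hold.\\
i) If $\varkappa>2b$, which is automatic for $b\le\frac12$, then
$$
|\ln\N(E_0+E)|\asymp\Phi_b(E).
$$
ii) If $\varkappa<2b$ and \eqref{long} holds, then
$$
|\ln\N(E_0+E)|\asymp E^{-1/(\varkappa-1)} .
$$
\end{theorem}

Next, fix a Landau level $\Lambda_q$. Put $b_q:=b-q>\frac12$, and let $g_q$ be
the distance from $\Lambda_q$ to the rest of $\sigma(H_0)$. The following
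hypothesis keeps the adjacent gaps open:
\begin{itemize}
\item ${\bf H}_4$: Almost surely $V\le M$ with a constant $M<g_q$.
\end{itemize}

\begin{theorem}\label{t2}
Let $0\le q<b-\frac12$, and let ${\bf H}_1$ -- ${\bf H}_4$ hold.\\
i) If $\varkappa>2b_q$, then
$$
\big|\ln\big(\N(\Lambda_q+E)-\N(\Lambda_q)\big)\big|\asymp E^{-1/(2b-2q-1)} .
$$
ii) If $\varkappa<2b_q$ and \eqref{long} holds, then
$$
\big|\ln\big(\N(\Lambda_q+E)-\N(\Lambda_q)\big)\big|\asymp E^{-1/(\varkappa-1)} .
$$
\end{theorem}

Section 3 contains the comparison principles for the IDS. In Section 4 we
prove the deterministic estimate on which the paper rests. The upper bounds of
the IDS follow in Section 5, and the lower bounds in Section 6.

\medskip
\noindent{\em Remarks}: i) The tail changes its nature at $b=\frac12$, where
the first Landau level is born. Up to this value it is doubly exponential, as
it is without a field \cite{s1} and on the Bethe lattice (see \cite{bs}).
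Beyond it, the tail is a stretched exponential whose exponent depends on the
field and on the level. In the Euclidean plane, compactly supported impurities
give $|\ln\N|$ of order $|\ln E|$ in the Poisson case \cite{e1}, and a tail of
the type $e^{-\ln^2E}$ at every Landau level for couplings with a power law at
zero \cite{kr}, \cite{k}. On $\Hy$ the two kinds of disorder give the same
order.\\
ii) The second parts of the theorems describe the classical regime, known in
Euclidean space from \cite{pa}, \cite{bhkl}. For a given potential, the low
Landau levels may be in this regime while the high ones are not.\\
iii) We do not prove that the ratios of the two sides converge. In the
borderline case $\varkappa=2b_q$, Theorems \ref{t5} and \ref{t6} below show
that the exponent is still $1/(2b_q-1)$, but our two bounds differ by a power
of $|\ln E|$.\\
iv) The main step is a Faber--Krahn inequality with a remainder, applied
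separately to each component of each superlevel set of $|\psi|$. Only the
large components contribute to the remainder, and these cannot avoid the
impurities. The use of the coarea and Stokes formulae on level sets is due to
Erd\H{o}s \cite{e0} in the Euclidean plane. For holomorphic functions it was
developed by Nicola and Tilli \cite{nt}, and on $\Hy$ by Kulikov \cite{ku} and
by Ramos and Tilli \cite{rt}. Those results involve the total area of a set,
which is infinite for the complement of the impurities.

\medskip
Throughout, $c$ and $C$ denote positive constants which may change from line
to line and never depend on $E$.

\section{Comparison principles for the IDS}

For $\gamma\in\Gamma$ the form $\gamma^*A-A$ is exact. Hence there are unitary
magnetic translations
$(U_\gamma\psi)(x)=e^{i\theta_\gamma(x)}\psi(\gamma^{-1}x)$ commuting with
$H_0$. A random operator $T$ is called {\em covariant} if
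$U_\gamma TU_\gamma^*$ is the operator associated with the configuration
shifted by $\gamma$. Covariant potentials and sets are defined in the same
way. For covariant $T\geq0$ put
$$
\tau(T):=|F|^{-1}\,\E\,\tr(\one_FT\one_F).
$$
This is the usual trace per unit volume (see e.g. \cite{lpv}). For bounded
covariant $T$ we have $\tau(T^*T)=\tau(TT^*)$, because
$\E\|\one_{\gamma F}T\one_F\|_{\rm HS}^2
=\E\|\one_FT\one_{\gamma^{-1}F}\|_{\rm HS}^2$.
If $T$ is self-adjoint, covariant and bounded below, we write
$N(E;T):=\tau(\one_{(-\infty,E)}(T))$.

\begin{lemma}\label{l31}
Let $\Pi$ be a covariant orthogonal projection. Assume that
$\langle T\psi,\psi\rangle<E\|\psi\|^2$ in the form sense for all
$0\neq\psi\in\Ran\Pi$. Then $\tau(\Pi)\le N(E;T)$. In particular, $T\le T'$
implies $N(E;T')\le N(E;T)$.
\end{lemma}
\begin{proof}
The projection $\Pi':=\one_{(-\infty,E)}(T)$ is injective on $\Ran\Pi$. The
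partial isometry $J$ in the polar decomposition of $\Pi'\Pi$ is therefore
covariant with $J^*J=\Pi$ and $JJ^*\le\Pi'$.
\end{proof}

Let $P_q$ be the projection onto $\ker(H_0-\Lambda_q)$. Its integral kernel is
known explicitly (see \cite{co}, \cite{abgm}), and satisfies
\begin{equation}\label{ker}
\mathcal K_q(x,x)=\frac{2b_q-1}{4\pi},\qquad
|\mathcal K_q(x,y)|\le Ce^{-b_qd(x,y)} .
\end{equation}
For bounded $V$ we introduce the reduced IDS $\N_q(E):=N(E;P_qVP_q)$, the
operator being considered on $\Ran P_q$. The next two lemmas hold for every
non-negative, locally bounded, covariant potential $V$. The first one uses the
operator inequalities of \cite[Lemma 3.3]{kr}.

\begin{lemma}\label{l32}
Under ${\bf H}_4$ there exists $c>0$ such that for $0<E<g_q-M$
$$
\N_q(cE)\le\N(\Lambda_q+E)-\N(\Lambda_q)\le\N_q(2E).
$$
\end{lemma}
\begin{proof}
Put $P:=P_q$, $Q:=1-P$, and choose $\zeta>0$ with $M':=(1+\zeta^{-1})M<g_q$.
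Since $0\le V\le M$, the Cauchy--Schwarz inequality gives
$$
\big(\Lambda_qP+\tfrac12PVP\big)\oplus(H_0-M)Q\le H\le
\big(\Lambda_qP+(1+\zeta)PVP\big)\oplus(H_0+M')Q .
$$
Let $\nu_q:=\sum_{j<q}\tau(P_j)<\infty$. By Lemma \ref{l31}, for
$0\le E<g_q-M$ we get
$$
\nu_q+\N_q\big(E/(1+\zeta)\big)\le\N(\Lambda_q+E)\le\nu_q+\N_q(2E).
$$
Since $\N_q(0)=0$, the choice $E=0$ shows that $\N(\Lambda_q)=\nu_q$.
\end{proof}

The second lemma replaces the localization in boxes. It bounds the IDS by the
density of the set on which the potential must be raised in order to open a
gap.

\begin{lemma}\label{l33}
Let $Y\subset\Hy$ be a covariant random set, $p(Y):=\sup_x\pro(x\in Y)$,
$v'>0$, and $0<E<E'\le1$.\\
a) If almost surely $H+v'\one_Y\geq E_0+E'$, then
$\N(E_0+E)\le Cv'p(Y)/(E'-E)$.\\
b) If $V$ is bounded and almost surely $P_q(V+v'\one_Y)P_q\geq E'P_q$, then
$\N_q(E)\le Cv'p(Y)/(E'-E)$.
\end{lemma}
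\begin{proof}
Let $\Pi$ be the spectral projection whose trace is to be estimated. The
hypothesis yields $(E'-E)\Pi\le v'\Pi\one_Y\Pi$, so that
$$
(E'-E)\tau(\Pi)\le v'\tau(\Pi\one_Y\Pi)=v'\tau(\one_Y\Pi\one_Y).
$$
In case a) we have $\Pi\le e^{E_0+1}e^{-H}$. By the diamagnetic inequality
\cite{hsu}, $\|\one_Se^{-H/2}\|^2_{\rm HS}\le\|\one_Se^{\Delta/2}\|^2_{\rm HS}=C|S|$
for measurable $S$, where $\Delta$ is the Laplace--Beltrami operator. In case
b) we use $\Pi\le P_q$ and \eqref{ker}. In both cases
$\tau(\one_Y\Pi\one_Y)\le Cp(Y)$.
\end{proof}

\section{Operators with a thick set of obstacles}

We call the elements $\gamma\in\Gamma$ {\em sites}, and the sets $\gamma F$
{\em tiles}. Two sites are adjacent if their tiles intersect. This makes
$\Gamma$ a graph of bounded degree. Fix $D$ with
$F\subset\overline{B(o,D/2)}$. Decreasing $a$ if necessary, we assume that
$a\le1$ and $B(o,a)\subset F$. For $X\subset\Gamma$ set
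$$
\ob=\ob(X):=\bigcup_{\gamma\in X}B(\gamma o,a).
$$
Let $r\geq D+2$. A site $\gamma$ is {\em vacant} if
$d(\gamma o,\gamma'o)>r$ for all $\gamma'\in X$. We say that $X$ is
{\em $n$-thick}, $n\geq1$, if every finite connected set $S\subset\Gamma$ with
$\#S\geq n$ contains at most $e^{-3r/4}\#S$ vacant sites.

\begin{pr}\label{p4}
Let $r$ be large enough, depending only on $\Gamma$ and $o$. There exists
$c>0$, independent of $n$ and $X$, such that the following holds for every
$n$-thick set $X$ and every $E\in(0,c)$.\\
i) If $b\le\frac12$ and $n\le c\,\Phi_b(E)$, then
$H_0+v\one_\ob\geq E_0+E$.\\
ii) If $0\le q<b-\frac12$ and $n\le c\,\Phi_{b_q}(E)$, then
$P_q\one_\ob P_q\geq cEP_q$.
\end{pr}

The proof occupies Lemmas \ref{l41} -- \ref{l44}. We will use the
isoperimetric inequality in the two forms
\begin{equation}\label{iso}
|\partial S|^2\geq|S|^2+4\pi|S|,\qquad |S^{(t)}|\geq e^t|S|,
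\end{equation}
where $S$ is bounded and $S^{(t)}$ is its closed $t$-neighbourhood (see
\cite{bz}). The second form holds because discs minimize $|S^{(t)}|$. We will
also use the following fact: the tiles which meet a connected union of
segments of total length $\ell$ form a connected set of at most $C(1+\ell)$
sites, with $C$ depending only on $\Gamma$ and $o$.

Call $\psi\in C^\infty(\Hy)$ {\em admissible} if it tends to zero at infinity,
and $\psi,\nabla_A\psi\in L^2$. For $s>0$ let $\mathcal A(s)$ be the family of
the connected components of $\{|\psi|>s\}$. By Sard's theorem, almost every
$s$ is a regular value of $|\psi|$. For such $s$, the family $\mathcal A(s)$
consists of finitely many bounded smooth domains. For bounded $W\geq0$ we have
\begin{equation}\label{cake}
\int_\Hy W|\psi|^2=\int_0^\infty2s\sum_{\Omega\in\mathcal A(s)}\int_\Omega W\ ds .
\end{equation}

\begin{lemma}\label{l41}
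Let $w:[0,\infty)\to[0,\infty)$ be convex and Lipschitz with $w(0)=0$, and let
$w'$ be its left derivative. Then for admissible $\psi$
$$
\|\nabla_A\psi\|^2\geq\int_0^\infty2s\sum_{\Omega\in\mathcal A(s)}
\Big(\sqrt{b^2|\Omega|^2+w'(|\Omega|)|\partial\Omega|^2}-w(|\Omega|)\Big)ds .
$$
\end{lemma}
\begin{proof}
Put $f:=|\psi|$. On $\{f>0\}$ the form
$\theta:=\mathrm{Im}\,(\nabla_A\psi/\psi)$ satisfies
$$
|\nabla_A\psi|^2=|\nabla f|^2+f^2|\theta|^2,\qquad d\theta=-dA .
$$
Let $s$ be a regular value, $\Omega\in\mathcal A(s)$, and
$J_\Omega:=\int_{\partial\Omega}|\nabla f|$. Since $\psi$ has no zeros in
$\overline\Omega$, the Stokes formula gives
$\int_{\partial\Omega}|\theta|\geq b|\Omega|$. Hence, by Cauchy--Schwarz,
$$
\int_{\partial\Omega}\frac{|\theta|^2}{|\nabla f|}\geq\frac{b^2|\Omega|^2}{J_\Omega},
\qquad
\int_{\partial\Omega}\frac{1}{|\nabla f|}\geq\frac{|\partial\Omega|^2}{J_\Omega}.
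$$
The first inequality and the coarea formula imply
\begin{equation}\label{co1}
\|\nabla_A\psi\|^2\geq\int_0^\infty\sum_{\Omega\in\mathcal A(s)}
\Big(J_\Omega+\frac{s^2b^2|\Omega|^2}{J_\Omega}\Big)ds .
\end{equation}
Set $\mathcal W(s):=\sum_{\Omega\in\mathcal A(s)}w(|\Omega|)$. As $s$
decreases, components are born, grow, and merge. Since $w$ is non-decreasing
and superadditive, $\mathcal W$ is non-increasing. Near a regular value the
components vary smoothly, so that for almost every $s$
$$
-\mathcal W'(s)=\sum_\Omega w'(|\Omega|)\int_{\partial\Omega}\frac1{|\nabla f|}
\geq\sum_\Omega\frac{w'(|\Omega|)|\partial\Omega|^2}{J_\Omega}.
$$
Monotonicity gives $\mathcal W(s)\geq\int_s^\infty(-\mathcal W')$. Therefore
\begin{equation}\label{co2}
\int_0^\infty2s\mathcal W(s)\,ds\geq\int_0^\infty s^2\sum_\Omega
\frac{w'(|\Omega|)|\partial\Omega|^2}{J_\Omega}\,ds ,
\end{equation}
and the left-hand side is finite by \eqref{cake}. It remains to add
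\eqref{co1} and \eqref{co2}, and to use $J+s^2Z^2/J\geq2sZ$.
\end{proof}

We now choose $w$ so that only the large components leave a remainder.

\begin{lemma}\label{l42}
Let $\varepsilon\in(0,\frac12]$, $z_*:=\max\{b,\frac12\}$,
$z_1:=z_*+\varepsilon$, and $\mu:=z_1^2-b^2$. For small $E>0$ there exists
$\alpha_1\geq c\,\Phi_b(E)$, with $c=c(b,\varepsilon)$, such that for
admissible $\psi$
\begin{multline*}
\|\nabla_A\psi\|^2-(E_0+E)\|\psi\|^2\\
\geq\int_0^\infty2s\sum_{\Omega\in\mathcal A(s),\ |\Omega|>\alpha_1}
\Big(\sqrt{b^2|\Omega|^2+\mu|\partial\Omega|^2}-(\mu+E_0+E)|\Omega|\Big)ds .
\end{multline*}
\end{lemma}
\begin{proof}
Put $\lambda:=E_0+E$, $\beta:=(\lambda-b)/2>0$, and $z_0:=\lambda+\beta$. Then
$$
z_0=\begin{cases}
\frac12+\frac32(b-\frac12)(b+\frac16)+\frac32E&\text{if }\ b<\frac12,\\
b+\frac32E&\text{if }\ b\geq\frac12 .
\end{cases}
$$
Since $E_0=b^2+z_*-z_*^2$, the function
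$$
G(z):=z^2-z+\lambda-b^2=(z-z_*)(z+z_*-1)+E
$$
is positive on $[z_0,z_1]$. Let $\alpha_0:=2/(E_0+1)$, and let $z(\alpha)$
solve
$$
\alpha z'(\alpha)=G(z(\alpha)),\qquad z(\alpha_0)=z_0 .
$$
Define $\alpha_1$ by $z(\alpha_1)=z_1$. Then
\begin{equation}\label{time}
\ln\frac{\alpha_1}{\alpha_0}=\int_{z_0}^{z_1}\frac{dz}{G(z)}=\ln\Phi_b(E)+O(1),
\qquad E\downarrow0 .
\end{equation}
Indeed, for $b\le\frac12$ the integral equals
$$
\frac1{\sqrt E}\Big(\arctan\frac{\varepsilon}{\sqrt E}
+\arctan\frac{1/2-z_0}{\sqrt E}\Big),
$$
where $\frac12-z_0$ has a positive limit if $b<\frac12$, and equals
$-\frac32E$ if $b=\frac12$. For $b>\frac12$ it equals
$\int_{3E/2}^\varepsilon(t^2+(2b-1)t+E)^{-1}dt=(2b-1)^{-1}|\ln E|+O(1)$.

Set $w(\alpha):=\beta\alpha$ on $[0,\alpha_0]$ and
$w(\alpha):=\alpha(z(\alpha)-\lambda)$ on $[\alpha_0,\alpha_1]$, and continue
$w$ affinely with slope $\mu$. On the middle interval
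$w'=z-\lambda+G(z)=z^2-b^2$. This function is increasing, exceeds
$z_0-\lambda=\beta$, and ends at the value $\mu$. Hence $w$ is convex, and
$w(\alpha)\le\mu\alpha$.

Consider the term in Lemma \ref{l41} of a component of area $\alpha$. If
$\alpha\le\alpha_0$ and $E\le1$, then \eqref{iso} gives
$|\partial\Omega|^2\geq4\pi\alpha\geq6\lambda\alpha^2$. Moreover,
$z_0^2-b^2=3\beta(z_0+b)\le6\lambda\beta$. So the term is at least
$z_0\alpha-\beta\alpha=\lambda\alpha$. If $\alpha_0<\alpha\le\alpha_1$, we use
$|\partial\Omega|\geq\alpha$, and the term is at least
$z\alpha-(z-\lambda)\alpha=\lambda\alpha$. If $\alpha>\alpha_1$, we use
$w'(\alpha)=\mu$ and $w(\alpha)\le\mu\alpha$. Subtracting $\lambda\|\psi\|^2$
by means of \eqref{cake}, we obtain the claim.
\end{proof}

For $b\le\frac12$ the large components are controlled by the next lemma. It
says that a large domain which avoids the obstacles loses a fixed fraction in
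the inequality $|\partial\Omega|\geq|\Omega|$.

\begin{lemma}\label{l43}
Let $r$ be large enough. There exist $c_1\in(0,1)$ and $C_1>0$ such that, if
$X$ is $n$-thick and $\Omega$ is a bounded connected smooth domain with
$|\Omega|\geq C_1n$, then
$$
|\partial\Omega|\geq(1+c_1)|\Omega|\qquad\text{or}\qquad
|\Omega\cap\ob|\geq c_1|\Omega| .
$$
\end{lemma}
\begin{proof}
Put $t:=r+D+1$, take $c_1\le e^{-2t}/20$, and assume that the first
alternative fails. Let $\Sigma$ be the outer boundary curve of $\Omega$, of
length $\ell$. It bounds a Jordan domain $K\supset\Omega$, of area $k$. By
\eqref{iso}, $|\Omega|\le k\le\ell\le(1+c_1)|\Omega|$, so that
\begin{equation}\label{fill}
\ell\le(1+c_1)k,\qquad|K\setminus\Omega|\le c_1|\Omega| .
\end{equation}

First, we find many points lying deep in $K$, by a classical argument of
integral geometry (cf. \cite{sa}). Set $K_t:=\{x\in K;\ d(x,\Sigma)>t\}$. When
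its centre moves at unit speed, a disc of radius $t$ sweeps out new area at a
rate at most $2\sinh t$. Hence $|\Sigma^{(t)}|\le2\ell\sinh t+2\pi\cosh t$.
Since $K^{(t)}\subset K_t\cup\Sigma^{(t)}$, it follows from \eqref{iso} and
\eqref{fill} that
$$
|K_t|\geq(e^{-t}-c_1e^t)k-2\pi\cosh t .
$$
The $(t+1)$-neighbourhood of $K_{t+1}$ lies in $\overline K$, so that
$|K_{t+1}|\le e^{-t-1}k$. For $C_1$ large we conclude that
$|K_t\setminus K_{t+1}|\geq\frac12e^{-t}k$. This layer therefore meets at least
$$
m:=\big\lceil e^{-t}k/(2|F|)\big\rceil
$$
tiles. Recall that $|F|\geq4\pi$. Increasing $C_1$, we may assume that
$m\geq n$ and $\pi m\le e^{-t}k/4$. Choose $m$ such tiles $\gamma_jF$, points
$x_j\in\gamma_jF$ of the layer, and points $p_j\in\Sigma$ with
$d(x_j,p_j)\le t+1$. We number them so that $p_1,\dots,p_m,p_{m+1}=p_1$ follow
the positive cyclic order on $\Sigma$.

Second, we show that the polygon $p_1\dots p_m$ is short. The points $p_j$ cut
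$\Sigma$ into arcs $\Sigma_j$ of lengths $\ell_j$. Let $d_j:=d(p_j,p_{j+1})$,
and let $k_j$ be the signed area enclosed by $\Sigma_j$ and its chord. In Fermi
coordinates $(h,y)$ about a geodesic containing this chord, the metric is
$dh^2+\cosh^2h\,dy^2$, and the area form is $\pm d(\sinh h\,dy)$. Thus
$|k_j|=|\int_{\Sigma_j}\sinh h\,dy|$ and $d_j=|\int_{\Sigma_j}dy|$, whence
$$
\sqrt{k_j^2+d_j^2}\le\int_{\Sigma_j}\cosh h\,|dy|\le\ell_j .
$$
The signed area of the polygon is a sum of at most $m$ signed areas of
triangles, each of modulus less than $\pi$. So $\sum_jk_j\geq k-\pi m>0$, and
the triangle inequality in $\mathbb R^2$ yields
$$
\Big(\sum_jd_j\Big)^2\le\ell^2-(k-\pi m)^2\le(3c_1+e^{-t}/2)k^2\le e^{-t}k^2 .
$$

Finally, the polygon and the segments $[x_j,p_j]$ form a connected set of
length at most $e^{-t/2}k+(t+1)m\le Ce^{t/2}m$. The tiles meeting it form a
connected set $S\supset\{\gamma_1,\dots,\gamma_m\}$ with $\#S\le Ce^{t/2}m$,
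where $C$ depends only on $\Gamma$ and $o$. By thickness, $S$ contains at most
$Ce^{t/2-3r/4}m$ vacant sites, which is at most $m/2$ for large $r$. For each
non-vacant $\gamma_j$ there is $\gamma\in X$ with
$d(\gamma o,\gamma_jo)\le r$, and then
$B(\gamma o,a)\subset B(x_j,t)\subset K$. Each $\gamma$ arises from a number of
indices $j$ bounded in terms of $r$. Hence $|K\cap\ob|\geq c'k$, with $c'>0$
independent of $c_1$. If also $c_1\le c'/2$, then \eqref{fill} gives the second
alternative.
\end{proof}

For $b>\frac12$ we use analyticity instead. The operator
$L_b:=x_2(\partial_1+i\partial_2)-ib$ satisfies
\begin{equation}\label{ladder}
L_b^*L_b=H_0(b)-b,\qquad L_bL_b^*=H_0(b-1)+b-1 .
\end{equation}
Hence every $\psi\in\Ran P_0$ is the product of $x_2^b$ and a holomorphic
function. In the unit disc model centred at any point of $\Hy$, this means that
\begin{equation}\label{holo}
|\psi|=(1-|z|^2)^b|g(z)|,\qquad g\ \text{holomorphic}.
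\end{equation}
In particular, $\Delta\ln|\psi|=-b$ away from the zeros of $\psi$. The
sub-mean value property of $|g|^2$ shows that $\psi$ is admissible. That of
$\ln|g|$ gives
\begin{equation}\label{mean}
\ln\frac{|\psi(x)|}s\le C+C\int_{B(x,1)}\ln^+\frac{|\psi|}s,\qquad
x\in\Hy,\quad s>0 .
\end{equation}
The following lemma is an inequality of the type proved by Luecking \cite{lu}
for relatively dense sets. The selection of good cells in its proof is in the
spirit of \cite{ko}.

\begin{lemma}\label{l44}
Let $b>\frac12$, and let $r$ be large enough. There exists $C$ such that for
every $n$-thick $X$ and every $\psi\in\Ran P_0$
$$
\int_0^\infty2s\sum_{\Omega\in\mathcal A(s),\ |\Omega|>n|F|}|\Omega|\ ds
\le C\int_\ob|\psi|^2 .
$$
\end{lemma}
\begin{proof}
Fix a regular value $s$. Consider the finitely many sites whose tiles meet
$\{|\psi|>s\}$. Divide them into {\em clusters}, the classes of the equivalence
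relation generated by $d(\gamma o,\gamma'o)\le4r$. Each
$\Omega\in\mathcal A(s)$ is covered by the tiles of a single cluster. If
$|\Omega|>n|F|$, this cluster has at least $n$ sites.

Let $\mathcal C$ be a cluster with $m\geq n$ sites, and let $\mathcal U$ be the
union of the components which it covers. Then $|\mathcal U|\le m|F|$. The
function $h:=\ln(|\psi|/s)$ is positive in $\mathcal U$, vanishes on
$\partial\mathcal U$, and solves $-\Delta h=b$. Since $-\Delta\geq\frac14$,
$$
\Big(\int_{\mathcal U}h\Big)^2\le|\mathcal U|\int_{\mathcal U}h^2
\le4|\mathcal U|\int_{\mathcal U}|\nabla h|^2=4b|\mathcal U|\int_{\mathcal U}h .
$$
Thus $\int_{\mathcal U}h\le4b|F|m$. Let $n_r$ be the number of points of
$\Gamma o$ in $\overline{B(o,4r)}$. For $\gamma\in\mathcal C$, every point of
$B(\gamma o,3r)$ where $|\psi|>s$ belongs to $\mathcal U$. Hence
$$
\sum_{\gamma\in\mathcal C}\int_{B(\gamma o,3r)}\ln^+\frac{|\psi|}s\le4b|F|n_rm .
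$$
So, for at least $3m/4$ sites of $\mathcal C$ the integral does not exceed
$16b|F|n_r$. By \eqref{mean}, these sites satisfy
\begin{equation}\label{good}
|\psi|\le C_2s\quad\text{on}\quad B(\gamma o,2r),
\end{equation}
with $C_2$ depending only on $r$, $b$, $\Gamma$, and $o$.

Joining the points $\gamma o$, $\gamma\in\mathcal C$, by $m-1$ segments of
length at most $4r$, we embed $\mathcal C$ in a connected set of at most $Crm$
sites. By thickness, at most $Cre^{-3r/4}m\le m/2$ sites of $\mathcal C$ are
vacant. Therefore, at least $m/4$ sites $\gamma\in\mathcal C$ are non-vacant
and satisfy \eqref{good}.

For such a site, write $\psi/s$ in the form \eqref{holo} with the centre
$\gamma o$. The holomorphic function $g$ is bounded by a fixed constant on
$B(\gamma o,2r)$, and $|g|\geq1$ at some point of
$\gamma F\subset B(\gamma o,r)$. By Montel's theorem, such functions form a
normal family, and no limit of them vanishes on a disc. Hence there is
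$\eta>0$, depending only on $C_2$, $r$, $a$, and $b$, such that
$$
I_{\gamma'}:=\int_{B(\gamma'o,a)}|\psi|^2\geq\eta s^2
\qquad\text{whenever}\quad d(\gamma'o,\gamma o)\le r .
$$
Since $\gamma$ is non-vacant, we can take $\gamma'\in X$. Each $\gamma'$ serves
at most $n_r$ sites $\gamma$. Summing over the clusters with at least $n$
sites, we find that
$$
\sum_{\Omega\in\mathcal A(s),\ |\Omega|>n|F|}|\Omega|
\le4|F|n_r\,\#\{\gamma'\in X;\ I_{\gamma'}\geq\eta s^2\}.
$$
Integration against $2s\,ds$ turns the right-hand side into
$4|F|n_r\eta^{-1}\sum_{\gamma'\in X}I_{\gamma'}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p4}]
i) Put $c_2:=c_1\min\{1,v\}$, and apply Lemma \ref{l42} with
$\varepsilon:=c_2/4$ to $\psi\in C_0^\infty(\Hy)$. In the present case
$$
z_1\le1,\qquad\varepsilon\le\mu\le1,\qquad z_1-\mu=E_0-\varepsilon^2 .
$$
If $c$ is small, then $\alpha_1\geq C_1n$ and $E\le\varepsilon^2$. In view of
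\eqref{cake}, it suffices to check that each component with
$|\Omega|>\alpha_1$ satisfies
\begin{equation}\label{each}
\sqrt{b^2|\Omega|^2+\mu|\partial\Omega|^2}+v|\Omega\cap\ob|
\geq(z_1+2\varepsilon^2)|\Omega| ,
\end{equation}
because $z_1+2\varepsilon^2=\mu+E_0+\varepsilon^2$. By \eqref{iso}, the square
root is always at least $z_1|\Omega|$. In the first alternative of Lemma
\ref{l43} it is at least
$$
\sqrt{z_1^2+2c_2\mu}\,|\Omega|\geq(z_1+c_2\mu/2)|\Omega|
\geq(z_1+2\varepsilon^2)|\Omega| .
$$
In the second one, $v|\Omega\cap\ob|\geq c_2|\Omega|\geq2\varepsilon^2|\Omega|$.
This proves \eqref{each}.

ii) Let first $q=0$ and $\psi\in\Ran P_0$, so that
$\|\nabla_A\psi\|^2=E_0\|\psi\|^2$. Apply Lemma \ref{l42} with
$\varepsilon=\frac12$, and drop the square root. If $c$ is small, then
$\alpha_1\geq n|F|$, and Lemma \ref{l44} yields
$$
E\|\psi\|^2\le C\int_0^\infty2s\sum_{|\Omega|>\alpha_1}|\Omega|\,ds
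\le C\int_\ob|\psi|^2 .
$$
Now let $q\geq1$ and $\psi\in\Ran P_q$. By \eqref{ladder}, the function
$\varphi:=L_{b-q+1}\cdots L_b\psi$ belongs to $\ker(H_0(b_q)-b_q)$, and
$\|\varphi\|$ is a fixed positive multiple of $\|\psi\|$. Interior elliptic
estimates for the equation $H_0\psi=\Lambda_q\psi$ give
$$
\int_{B(y,a/2)}|\varphi|^2\le C\int_{B(y,a)}|\psi|^2 .
$$
The constant is independent of $y$, because all the operators involved commute
with the transitive group of the maps $x\mapsto tx+t'$, $t>0$,
$t'\in\mathbb R$. It remains to apply the case $q=0$ to $\varphi$, with $b$ and
$a$ replaced by $b_q$ and $a/2$.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}: upper bounds of the IDS}

Let $\mathcal D(E)$ stand for $\N(E_0+E)$ in the setting of Theorem \ref{t1},
where we put $b_*:=b$. In the setting of Theorem \ref{t2}, let it stand for
$\N(\Lambda_q+E)-\N(\Lambda_q)$, and put $b_*:=b_q$. In the second setting
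${\bf H}_4$ is always assumed.

\begin{theorem}\label{t5}
Let ${\bf H}_1$ and ${\bf H}_2$ hold, and let $E>0$ be small.\\
i) We have $\mathcal D(E)\le\exp(-c\,\Phi_{b_*}(E))$.\\
ii) Under \eqref{long}, we have $\mathcal D(E)\le\exp(-cE^{-1/(\varkappa-1)})$.
\end{theorem}

The set $X_0:=\{\gamma;\ u_\gamma\geq v\ \text{on}\ B(o,a)\}$ contains each
site independently with some probability $p>0$. We first show that a very
sparse addition makes it thick.

\begin{lemma}\label{l51}
Let $r$ be large enough, depending only on $\Gamma$, $o$, and $p$. For each
integer $n\geq1$ there exists a covariant random set $Z\subset\Gamma$ such that
$X_0\cup Z$ is $n$-thick, and $\pro(\gamma\in Z)\le2e^{-n}$ for all $\gamma$.
\end{lemma}
\begin{proof}
Let $Z$ be the union of all finite connected sets $S$ with $\#S\geq n$ which
contain more than $e^{-3r/4}\#S$ sites vacant with respect to $X_0$. No site of
$Z$ is vacant with respect to $X_0\cup Z$, so this set is $n$-thick.

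Consider $k$ given sites. By \eqref{iso}, the $(r-D)$-neighbourhood of the
union of their tiles meets at least $e^{r-D}k$ tiles. The centre of each of
these tiles is within distance $r$ of the centre of one of the given tiles.
Hence all $k$ sites are vacant with probability at most $(1-p)^{e^{r-D}k}$. In
a graph of bounded degree, at most $C^m$ connected sets of $m$ sites contain a
given site, and each of them has $2^m$ subsets. Therefore, for large $r$,
$$
\pro(\gamma\in Z)\le\sum_{m\geq n}(2C)^m(1-p)^{e^{r/4-D}m}
\le\sum_{m\geq n}e^{-m}\le2e^{-n}.\qedhere
$$
\end{proof}

\begin{proof}[Proof of Theorem \ref{t5}]
i) Fix $r$ such that Proposition \ref{p4} and Lemma \ref{l51} apply. Put
$X:=X_0\cup Z$ and $Y:=\ob(Z)$. Then
\begin{equation}\label{dom}
V+v\one_Y\geq v\one_{\ob(X)},\qquad p(Y)\le2e^{-n}.
\end{equation}

Let $b\le\frac12$. Set $E':=E+E^{3/2}$, so that $\Phi_b(E')\asymp\Phi_b(E)$,
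and let $n$ be the largest integer allowed by Proposition \ref{p4} i) at the
energy $E'$. By \eqref{dom}, $H+v\one_Y\geq E_0+E'$. Lemma \ref{l33} a) now
gives
$$
\N(E_0+E)\le CE^{-3/2}e^{-n}\le\exp(-c\,\Phi_b(E)).
$$

In the setting of Theorem \ref{t2}, Proposition \ref{p4} ii) and \eqref{dom}
give $P_q(V+v\one_Y)P_q\geq4EP_q$ for some $n\asymp\Phi_{b_q}(E)$. By Lemmas
\ref{l32} and \ref{l33} b),
$$
\mathcal D(E)\le\N_q(2E)\le CE^{-1}e^{-n}\le\exp(-c\,\Phi_{b_q}(E)).
$$

It remains to treat the bottom of the spectrum for $b>\frac12$ without
${\bf H}_4$. By Lemma \ref{l31}, the IDS can only increase if we replace $V$ by
$\min\{V,g_0/2\}$. The new potential is covariant and satisfies ${\bf H}_4$
with $q=0$. It also satisfies \eqref{dom} with $\min\{v,g_0/2\}$ in place of
$v$. Since the IDS vanishes at $E_0=\Lambda_0$, the previous argument applies.

ii) Let $t$ be large and $x\in\Hy$. There are at least $ct^{1/\varkappa}$ sites
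with $d(x,\gamma o)\le\varkappa^{-1}\ln t$. By \eqref{long}, for each of them
$\E\exp(-tu_\gamma(\gamma^{-1}x))$ is bounded by a constant less than one.
Independence then gives
$$
\pro(V(x)<4E)\le e^{4tE}\,\E\, e^{-tV(x)}\le\exp(4tE-c't^{1/\varkappa}).
$$
Choose $t:=(c'/(8E))^{\varkappa/(\varkappa-1)}$. We find that $Y:=\{V<4E\}$
satisfies $p(Y)\le\exp(-cE^{-1/(\varkappa-1)})$. Since $V+4E\one_Y\geq4E$, the
claim follows from Lemmas \ref{l33} and \ref{l32}.
\end{proof}

\section{Proof of Theorems \ref{t1} and \ref{t2}: lower bounds of the IDS}

We keep the notation $\mathcal D(E)$ and $b_*$ of Section 5.

\begin{theorem}\label{t6}
Let ${\bf H}_1$ and ${\bf H}_3$ hold. For small $E>0$ we have
$\mathcal D(E)\geq\exp(-C\Psi(E))$, where
$$
\Psi(E):=\begin{cases}
\Phi_{b_*}(E)&\text{if }\ \varkappa>2b_*,\\
(|\ln E|/E)^{1/(\varkappa-1)}&\text{if }\ \varkappa=2b_*,\\
E^{-1/(\varkappa-1)}&\text{if }\ \varkappa<2b_* .
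\end{cases}
$$
\end{theorem}

Together with Theorem \ref{t5}, this result proves Theorems \ref{t1} and
\ref{t2}. We start by estimating the cost of a hole of radius $R$.

\begin{lemma}\label{l61}
For each $R\geq1$ there is an event $\mathcal E_R$ with
$\pro(\mathcal E_R)\geq\exp(-Ce^R)$ on which
\begin{equation}\label{hole}
V(x)\le Ce^{-(\varkappa-1)(R-\rho(x))},\qquad x\in\Hy .
\end{equation}
\end{lemma}
\begin{proof}
Let $\chi(s):=e^{\varkappa s}$ for $s\le0$, and $\chi(s):=1+C_3s$ for $s>0$,
with $C_3$ large. Let $\mathcal E_R$ be the event that
$\omega_\gamma\le\chi(\rho(\gamma o)-R)$ for all $\gamma$. For $j\in\mathbb Z$,
at most $Ce^{R+j}$ sites satisfy $j\le\rho(\gamma o)-R<j+1$. Each of them
contributes to $-\ln\pro(\mathcal E_R)$ at most $C|j|$ if $j<0$, by
${\bf H}_3$. If $j\geq0$, it contributes at most $Ce^{-2j}$, by ${\bf H}_3$ and
the exponential moment in ${\bf H}_1$. The sum of these contributions is at
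most $Ce^R$.

Since $\chi$ is increasing, and $\rho(\gamma o)\le\rho(x)+d(x,\gamma o)$, on
$\mathcal E_R$ we have
$$
V(x)\le C\sum_{j\geq0}\chi(j+1+\rho(x)-R)\,e^{(1-\varkappa)j}.
$$
This implies \eqref{hole}, because $\chi(s)e^{(1-\varkappa)s}$ decays
exponentially as $s\to\pm\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t6}]
Consider first the bottom of the spectrum. We construct a function $\varphi$
which vanishes outside $B(o,R)$ and satisfies, on $\mathcal E_R$,
\begin{equation}\label{trial}
\langle H\varphi,\varphi\rangle\le(E_0+\epsilon(R))\|\varphi\|^2 .
\end{equation}
In polar coordinates $(s,\vartheta)$ about $o$, the form $A$ is gauge
equivalent to $b(\cosh s-1)d\vartheta$. In this gauge, a real radial function
has the kinetic energy
$$
\|\nabla_A\varphi\|^2=2\pi\int_0^\infty
\big(\varphi'^2+b^2\tanh^2(s/2)\,\varphi^2\big)\sinh s\,ds .
$$

Let $b<\frac12$. Take $\varphi:=g(\sinh s)^{-1/2}$, where
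$g:=\sin\frac{\pi(s-1)}{R-1}$ on $[1,R]$, and $g:=0$ elsewhere. We have
$$
\int\varphi'^2\sinh s\,ds
=\int\Big(g'^2+\Big(\frac14-\frac1{4\sinh^2s}\Big)g^2\Big)ds .
$$
Hence the kinetic energy is at most $(E_0+\pi^2(R-1)^{-2})\|\varphi\|^2$. Since
$\|\varphi\|^2=\pi(R-1)$ and $|g|\le C(R-s)/R$, estimate \eqref{hole} gives
$\langle V\varphi,\varphi\rangle\le CR^{-3}\|\varphi\|^2$. So \eqref{trial}
holds with $\epsilon(R):=\pi^2R^{-2}+CR^{-3}$.

For $b\geq\frac12$, take $\varphi:=g\cosh^{-2b}(s/2)$, and put
$m_b(s):=\cosh^{-4b}(s/2)\sinh s$. An integration by parts yields
$$
\|\nabla_A\varphi\|^2-b\|\varphi\|^2=2\pi\int g'^2m_b\,ds,\qquad
\|\varphi\|^2=2\pi\int g^2m_b\,ds .
$$
If $b=\frac12$, then $m_b=2\tanh(s/2)$, and we choose $g:=\cos\frac{\pi s}{2R}$
on $[0,R]$. The first integral is at most $\pi^2/(4R)$, and the second one is
at least $R-4\ln2$. The potential energy is estimated as before. So
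\eqref{trial} holds with $\epsilon(R):=\frac14\pi^2R^{-2}+CR^{-3}$. If
$b>\frac12$, then $m_b\le Ce^{(1-2b)s}$, and we choose $g:=\min\{1,R-s\}$ on
$[0,R]$. Now \eqref{trial} holds with
\begin{equation}\label{eps}
\epsilon(R):=Ce^{(1-2b_*)R}+C\int_0^Re^{(1-2b_*)s-(\varkappa-1)(R-s)}ds .
\end{equation}
This is at most $Ce^{(1-\min\{\varkappa,2b_*\})R}$ if $\varkappa\neq2b_*$, and
at most $CRe^{(1-\varkappa)R}$ if $\varkappa=2b_*$.

In every case, $R:=\ln\Psi(E)+C_4$ with $C_4$ large gives $\epsilon(R)<E$.
Attach to the sites independent uniformly distributed marks, independent of
$V$. This does not change the IDS. Call $\gamma$ {\em selected} if the event
$\mathcal E_R$ shifted by $\gamma$ occurs, and if the mark of $\gamma$ is the
smallest among the sites $\gamma'$ with $d(\gamma o,\gamma'o)\le2R$. The
functions $U_\gamma\varphi$ with $\gamma$ selected have disjoint supports. By
\eqref{trial}, the projection $\Pi$ onto their closed span satisfies the
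hypothesis of Lemma \ref{l31} with $T=H$ at the energy $E_0+E$. Therefore
$$
\N(E_0+E)\geq\tau(\Pi)=|F|^{-1}\pro(\gamma\ \text{is selected})
\geq ce^{-2R}\exp(-Ce^R)\geq\exp(-C'\Psi(E)).
$$

Finally, consider the setting of Theorem \ref{t2}. For $x\in F$ let
$k_x:=\mathcal K_q(\cdot,x)/\mathcal K_q(x,x)^{1/2}$, a unit vector of
$\Ran P_q$. By \eqref{ker}, $|k_x|^2\le Ce^{-2b_q\rho}$. We use \eqref{hole} in
$B(o,R)$, and $V\le M$ outside. This shows that on $\mathcal E_R$ we have
$\langle Vk_x,k_x\rangle\le\epsilon(R)$, with $\epsilon(R)$ of the form
\eqref{eps}. Choose $R:=\ln\Psi(E)+C_4$ so that $\epsilon(R)\le E/2$. Let $\Pi$
be the spectral projection of $P_qVP_q$ on $\Ran P_q$ for the interval
$(-\infty,E)$. Since $P_qVP_q\geq0$, Markov's inequality gives
$\langle\Pi k_x,k_x\rangle\geq\frac12$ on $\mathcal E_R$. Hence
$$
\N_q(E)=\frac{2b_q-1}{4\pi|F|}\,\E\int_F\langle\Pi k_x,k_x\rangle\,dx
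\geq c\,\pro(\mathcal E_R)\geq\exp(-C\Psi(E)).
$$
Since $\Psi(cE)\asymp\Psi(E)$ in this setting, the lower bound in Lemma
\ref{l32} completes the proof.
\end{proof}

\end{document}
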